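\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\numberwithin{equation}{section}

\title[Strong unique continuation with Hardy type potential]
{A short proof of strong unique continuation for the Baouendi-Grushin
operator with Hardy type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the strong unique continuation theorems of
Banerjee and Mallick for the equation
\[
\Delta_z u+|z|^2\partial_t^2u=Vu,\qquad (z,t)\in\R^N\times\R .
\]
The proof needs only $|V|\le C\rho^{-2}$, where $\rho$ is the gauge. It
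therefore treats their Dini and Hardy type conditions together, in every
dimension, and it answers their question whether the degenerate weight can be
dropped from the Hardy type condition. The main step is a logarithmic bound for
Gegenbauer polynomials, obtained by an integration by parts and an induction.
An application to the Heisenberg group is included.
\end{abstract}

\maketitle

\section{Introduction}

A differential equation has the strong unique continuation property at a point
if zero is its only solution that vanishes there to infinite order (see
Definition \ref{iv}). For $\Delta u=Vu$ with bounded $V$, the first result is
due to Carleman \cite{C}, in the plane. Aronszajn, Krzywicki and Szarski
\cite{AKS} treated elliptic operators with Lipschitz coefficients, and Garofalo
and Lin \cite{GL} found a second method, based on the frequency function. Among
unbounded potentials, the two scale invariant classes $L^{n/2}_{loc}(\R^n)$ and
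$|V|\le C|x|^{-2}$ were settled by Jerison and Kenig \cite{JK} and by Pan
\cite{Pa} respectively.

\medskip

Sub-elliptic operators behave differently. Bahouri \cite{Bah} showed that unique
continuation can fail for the sub-Laplacian on the Heisenberg group
$\mathbb H^n$ with a smooth potential. Garofalo and Lanconelli \cite{GLa}
recovered it for solutions with suitable symmetry. On functions invariant under
the circle action, the sub-Laplacian reduces to the Baouendi-Grushin operator
\[
\LL=\Delta_z+|z|^2\partial_t^2,\qquad (z,t)\in\R^N\times\R,
\]
with $N=2n$. The gauge, the angle function and the balls attached to $\LL$ are
\[
\rho=(|z|^4+4t^2)^{1/4},\qquad \psi=\frac{|z|^2}{\rho^2}\le 1,\qquad
B_r=\{\rho<r\}.
\]
Garofalo \cite{G} proved strong unique continuation at the origin for
\begin{equation}\label{e0}
\LL u=Vu
\end{equation}
when $|V|\le f(\rho)\psi\rho^{-2}$, where
\begin{equation}\label{Dini}
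f\ \text{is non-decreasing and}\ \int_0^{r_0}\frac{f(r)}{r}\,dr<\infty .
\end{equation}
Since $\psi$ vanishes on $\{z=0\}$, this does not cover all bounded potentials.
Garofalo and Shen \cite{GS} reached potentials in $L^p_{loc}$, for large $p$,
through $L^p$--$L^q$ Carleman estimates. Building on their work, Banerjee and
Mallick \cite[Theorems 4.2--4.4]{BM} proved strong unique continuation under
each of the following hypotheses, in which $\epsilon>0$:
\begin{equation}\label{BMcond}
\begin{aligned}
&|V|\le f(\rho)\rho^{-2}, &&\text{$f$ as in \eqref{Dini}};\\
&|V|\le C\psi^{\epsilon}\rho^{-2}, &&\text{$N$ even};\\
&|V|\le C\psi^{\frac14+\epsilon}\rho^{-2}, &&\text{$N\ge3$ odd}.
\end{aligned}
\end{equation}
They asked whether $\epsilon=0$ is admissible in the second one. Their proof
uses the $L^p$--$L^q$ estimate of \cite{GS} in the first case. In the other two
it uses the weighted projection bounds of \cite{GS} and a dyadic decomposition
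of a Fourier multiplier.

\medskip

Two later papers are close to this one. De Bie and Lian \cite{DL} extended the
theory of \cite{GS} to higher step operators and removed the dependence on the
parity of $N$. They obtain their projection bounds from a Bernstein type
inequality and from connection formulas for Jacobi polynomials, and apply them
to $L^p$ potentials. Banerjee and Garofalo \cite{BG} combined the Carleman
estimate of \cite{BGM} with Hardy's inequality to give a simple $L^2$ proof, for
a wider family of operators, when $N\ge3$ and $|V|\le C\rho^{-2+\delta}$ with
$\delta>0$. That result does not contain any of the three cases in
\eqref{BMcond}.

\medskip

In this paper we prove strong unique continuation for \eqref{e0} in $B_{r_0}$,
for every $N\ge1$, under the single assumption
\begin{equation}\label{pot}
\rho^2V\in L^\infty(B_r)\quad\text{for every } r<r_0
\end{equation}
(Theorem \ref{main}). Each condition in \eqref{BMcond} implies \eqref{pot},
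because $\psi\le1$ and $f(\rho)\le f(r)$ in $B_r$. Thus we recover the theorems
of \cite{BM} and answer the question above in the affirmative. A few remarks on
the proof follow.

\begin{itemize}
\item[1)] The general scheme is a known one. Expanding in eigenfunctions on the
sphere and keeping the Carleman parameter away from the spectrum is the method
of \cite{ABG,J}, which was adapted to $\LL$ in \cite{GS}. Absorbing a Hardy
potential by means of a Carleman constant that tends to zero is the argument of
\cite{Pa,BM}.

\item[2)] The difficulty is that the eigenfunctions are orthogonal for a measure
containing the factor $\psi$, whereas $V$ carries no such factor. We show in
Lemma \ref{key} that deleting $\psi$ multiplies the squared norm of an
eigenfunction of degree $k$ by at most $6+\log(k+1)$. This loss is so small that
the eigenspaces can be summed by the triangle inequality.

\item[3)] The resulting Carleman estimate contains no power of $\psi$, and it
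applies directly to distributional solutions. Hence we need no cutoff near the
origin, no Caccioppoli or Sobolev inequality, no regularity theory, and no
second continuation theorem to spread the zero set. We use no result of
\cite{GS} or \cite{BM}, only textbook facts on spherical harmonics and
Gegenbauer polynomials.
\end{itemize}

Section 2 separates variables. Section 3 contains the key lemma and the Carleman
estimate, and Section 4 the proof of the main theorem. Section 5 transfers the
result to $\mathbb H^n$.

\section{Preliminaries}

We use the polar coordinates and the eigenfunctions of \cite{GS}, which go back
to Greiner \cite{Gre} (for $N=1$ see also \cite{BL}), and we verify what we need
about them. Put
\[
z=\rho\sqrt{\sin\phi}\;\omega,\qquad t=\tfrac12\rho^2\cos\phi,\qquad
y=\log\rho,
\]
where $0<\phi<\pi$ and $\omega\in S^{N-1}$. If $N=1$, then $S^0=\{\pm1\}$
carries the counting measure. Note that $\psi=\sin\phi$. Moreover, with
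$x=|z|^2/2$ and $R=\rho^2/2$, the pair $(R,\phi)$ gives the ordinary polar
coordinates of the point $(t,x)$. From $dz=|z|^{N-2}dx\,d\omega$ and
$dx\,dt=R\,dR\,d\phi$ we get
\begin{equation}\label{measure}
\frac{dz\,dt}{\rho^{N+2}}=dy\,d\sigma,\qquad\text{where}\quad
d\sigma=\tfrac12(\sin\phi)^{\frac N2-1}d\phi\,d\omega .
\end{equation}
We regard $d\sigma$ as a measure on $\Om=\{\rho=1\}$. Throughout the paper,
\[
\|v\|^2=\int_{\R^{N+1}}|v|^2\,\frac{dz\,dt}{\rho^{N+2}}
=\int_\R\int_\Om|v|^2\,d\sigma\,dy .
\]

For $\mu>0$, the Gegenbauer polynomials $C_m^\mu$, $m\ge0$, form an orthogonal
basis of $L^2\big((-1,1),(1-\tau^2)^{\mu-1/2}d\tau\big)$, and $p=C_m^\mu$
satisfies
\begin{equation}\label{geg}
(1-\tau^2)p''-(2\mu+1)\tau p'+m(m+2\mu)p=0,\qquad
p'=2\mu\,C_{m-1}^{\mu+1}\quad(m\ge1);
\end{equation}
see \cite[\S\S3.1, 4.7]{Sz}. We also fix an orthonormal basis of $L^2(S^{N-1})$
made of real homogeneous harmonic polynomials $Y$ (for $N=1$, multiples of $1$
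and $z$). Given such a $Y$, of degree $l$, and an integer $m\ge0$, let
\begin{equation}\label{basis}
e=c\,\rho^{-l}\,Y(z)\,C_m^\mu(2t/\rho^2)
=c\,(\sin\phi)^{l/2}\,C_m^\mu(\cos\phi)\,Y(\omega),\qquad
\mu=\frac l2+\frac N4,
\end{equation}
with $c>0$ chosen so that $\int_\Om e^2\psi\,d\sigma=1$. The first expression
shows that $e$ is smooth in $\R^{N+1}\setminus\{0\}$. We denote by $E_k$ the
finite set of those $e$ for which $l+2m=k$.

\begin{lem}\label{sep}
The functions \eqref{basis} form an orthonormal basis of
$L^2(\Om,\psi\,d\sigma)$. For $e\in E_k$ and $a\in C^\infty(\R)$,
\begin{equation}\label{radial}
\rho^2\LL\big(a(y)\,e\big)=\psi\,e\;(\partial_y-k)(\partial_y+k+N)\,a
\qquad\text{in }\R^{N+1}\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
We have $(\sin\phi)^l\psi\,d\sigma=\frac12(\sin\phi)^{2\mu}d\phi\,d\omega$, and
$\tau=\cos\phi$ turns $(\sin\phi)^{2\mu}d\phi$ into the Gegenbauer weight. The
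first claim follows by expanding in $\omega$ and then in $\tau$.

By continuity, it is enough to check \eqref{radial} for $z\ne0$. Let $U=U(x,t)$.
Since $\Delta_zY=0$ and $z\cdot\nabla_zY=lY$,
\begin{align*}
\LL(YU)&=|z|^2\,Y\Big(U_{xx}+U_{tt}+\frac{2\mu}{x}U_x\Big)\\
&=\frac{\psi}{\rho^2}\,Y\Big(\partial_y^2+4\mu\,\partial_y
+4\big(\partial_\phi^2+2\mu\cot\phi\,\partial_\phi\big)\Big)U,
\end{align*}
where we used $R\partial_R=\frac12\partial_y$ and $|z|^2/R^2=4\psi/\rho^2$. Take
$U=\rho^{-l}a(y)C_m^\mu(\cos\phi)$. By \eqref{geg}, the last operator in
parentheses acts on $U$ as
\[
\partial_y^2+4\mu\,\partial_y-4m(m+2\mu)=(\partial_y-2m)(\partial_y+2m+2l+N).
\]
Moving $\rho^{-l}$ to the left replaces $\partial_y$ by $\partial_y-l$, which
gives \eqref{radial}.
\end{proof}

\section{Carleman Estimates}

We first estimate the functions \eqref{basis} with the factor $\psi$ removed
from the measure. The system \eqref{ladder} below is the classical factorization
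of the Gegenbauer equation \cite{IH}, and $g^2+h^2$ is a function of Sonin's
type \cite[\S7.31]{Sz}. Exact formulas and fixed-parameter asymptotics for
integrals such as \eqref{log} are studied in \cite{BrG}; here we need a bound
that is uniform in $\mu$.

\begin{lem}\label{key}
For $\mu>0$ and $m\ge0$, let $g_{m,\mu}$ be the positive multiple of
$(\sin\phi)^\mu C_m^\mu(\cos\phi)$ that has norm one in $L^2(0,\pi)$. Then
\begin{equation}\label{log}
\int_0^\pi\frac{g_{m,\mu}^2}{\sin\phi}\,d\phi\le1+\sum_{j=0}^m\frac1{\mu+j}.
\end{equation}
Consequently, the elements $e$ of $E_k$ are mutually orthogonal in
$L^2(\Om,d\sigma)$ and satisfy
\begin{equation}\label{Ak}
\int_\Om e^2\,d\sigma\le A_k:=6+\log(k+1).
\end{equation}
\end{lem}

\begin{proof}
Write $g=g_{m,\mu}=(\sin\phi)^\mu p(\cos\phi)$ and $\kappa=\sqrt{m(m+2\mu)}$. Let
$h=\kappa^{-1}(\sin\phi)^{\mu+1}p'(\cos\phi)$ if $m\ge1$, and $h=0$ if $m=0$.
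Both $g$ and $h$ are $O((\sin\phi)^\mu)$, which justifies the integrations by
parts below. The differential equation in \eqref{geg} gives
\begin{equation}\label{ladder}
g'=\mu\cot\phi\;g-\kappa h,\qquad h'=\kappa g-\mu\cot\phi\;h,
\end{equation}
and therefore
\[
(gh)'=\kappa\,(g^2-h^2),\qquad (g^2+h^2)'=2\mu\cot\phi\;(g^2-h^2).
\]
If $m\ge1$, the first identity shows that $\int_0^\pi h^2\,d\phi=1$, so that
$h=g_{m-1,\mu+1}$ by \eqref{geg}. Multiplying the second identity by $\cos\phi$
and integrating by parts, we find
\[
2\mu\int_0^\pi\frac{\cos^2\phi}{\sin\phi}\,(g^2-h^2)\,d\phi
=\int_0^\pi\sin\phi\;(g^2+h^2)\,d\phi\le2 .
\]
Hence the numbers
$I(m,\mu)=\int_0^\pi\frac{\cos^2\phi}{\sin\phi}\,g_{m,\mu}^2\,d\phi$ satisfy
\[
I(0,\mu)\le\frac1\mu,\qquad I(m,\mu)\le\frac1\mu+I(m-1,\mu+1)\quad(m\ge1).
\]
By induction, $I(m,\mu)\le\sum_{j=0}^m(\mu+j)^{-1}$. Since
$\frac1{\sin\phi}\le1+\frac{\cos^2\phi}{\sin\phi}$, this proves \eqref{log}.

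For $e\in E_k$ as in \eqref{basis}, the integral $\int_\Om e^2d\sigma$ equals
the left side of \eqref{log}, with $\mu\ge\frac14$ and $m\le k$. This gives
\eqref{Ak}. Finally, $k$ and $Y$ determine $m$. So distinct elements of $E_k$
involve distinct $Y$, and they are orthogonal after integration in $\omega$.
\end{proof}

\begin{thm}\label{carl}
Let $s>2$ with $s-\frac12\in\mathbb N$. Suppose that $u$ and its distributional
image $\LL u$ are locally square integrable in $\R^{N+1}\setminus\{0\}$, and
that both norms below are finite. Then, with an absolute constant $C$,
\begin{equation}\label{carleman}
\|\rho^{-s}u\|\le\frac{C\log^2s}{s}\,\|\rho^{2-s}\LL u\| .
\end{equation}
\end{thm}

\begin{proof}
Put $v=\rho^{-s}u$ and $F=\rho^{2-s}\LL u$. For $e\in E_k$, define two functions
in $L^2(\R)$ by
\[
v_e(y)=\int_\Om v\,e\,\psi\,d\sigma,\qquad F_e(y)=\int_\Om F\,e\,d\sigma .
\]
If $a\in C_c^\infty(\R)$, then $\zeta=\rho^{-s-N}a(y)\,e$ belongs to
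$C_c^\infty(\R^{N+1}\setminus\{0\})$. By \eqref{measure} and \eqref{radial}, the
identity $\int u\,\LL\zeta\,dz\,dt=\int\zeta\,\LL u\,dz\,dt$ reads
\[
\int_\R v_e\,(\partial_y-s-k-N)(\partial_y-s+k)a\,dy=\int_\R F_e\,a\,dy .
\]
Thus $(\partial_y+s+k+N)(\partial_y+s-k)v_e=F_e$ in the sense of distributions.
The symbol of this operator has modulus at least $|s^2-k^2|$, so Plancherel's
theorem yields
\[
\|v_e\|_{L^2(\R)}\le\frac{\|F_e\|_{L^2(\R)}}{|s^2-k^2|}.
\]
Let $v_k=\sum_{e\in E_k}v_e\,e$. We apply Lemma \ref{key} twice, first with
Pythagoras' theorem and then with Bessel's inequality in $L^2(\Om,d\sigma)$:
\[
\|v_k\|^2\le A_k\sum_{e\in E_k}\|v_e\|^2_{L^2(\R)}
\le\frac{A_k}{|s^2-k^2|^2}\sum_{e\in E_k}\|F_e\|^2_{L^2(\R)}
\le\frac{A_k^2}{|s^2-k^2|^2}\,\|F\|^2 .
\]
Since $s$ is a half-integer,
\[
\sum_{k=0}^\infty\frac{A_k}{|s^2-k^2|}
\le\frac{A_{2s}}{s}\sum_{k\le2s}\frac1{|s-k|}+2\sum_{k>2s}\frac{A_k}{k^2}
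\le\frac{C\log^2s}{s}.
\]
Therefore $\sum_kv_k$ converges absolutely in $L^2(dy\,d\sigma)$, and the norm
of its sum is at most the right side of \eqref{carleman}. This sum is $v$,
because by Lemma \ref{sep} the series converges to $v$ in
$L^2(\psi\,dy\,d\sigma)$, and $0<\psi\le1$ almost everywhere.
\end{proof}

\section{Strong Unique Continuation}

We write $u\in M^{1,2}_{loc}(B_{r_0})$ if $u$ and its distributional derivatives
$\partial_{z_i}u$, $z_i\partial_tu$, $1\le i\le N$, belong to
$L^2_{loc}(B_{r_0})$. This class contains the space $M^{2,2}(B_{r_0})$ used in
\cite{BM}. Functions and potentials may be complex valued.

\begin{defi}\label{iv}
A function $u$ vanishes to infinite order at the origin if, for every $M>0$,
\[
\int_{B_r}|u|^2\psi\,dz\,dt=O(r^M)\quad\text{as }r\to0^+ .
\]
\end{defi}

This is the hypothesis made in \cite{G,BM}. As observed in
\cite[Lemma 4.1]{BM}, the factor $\psi$ can be deleted from it. We give a direct
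proof.

\begin{lem}\label{van}
If $u\in M^{1,2}_{loc}(B_{r_0})$ vanishes to infinite order at the origin, then
$\rho^{-s}u\in L^2(B_r)$ for all $s>0$ and $r<r_0$.
\end{lem}

\begin{proof}
Fix $\xi\in C_c^\infty(B_2)$ with $0\le\xi\le1$ and $\xi=1$ in $B_1$. For small
$r$, let $w=\xi(z/r,t/r^2)\,u$. Then $\|\nabla_zw\|_{L^2}\le C/r$ with $C$
independent of $r$, and $|z|\le2r\sqrt\psi$ in $B_{2r}$. Integrating by parts in
$z$,
\[
N\int_{B_r}|u|^2\le N\int|w|^2=-2\operatorname{Re}\int\bar w\;z\cdot\nabla_zw
\le4C\Big(\int_{B_{2r}}|u|^2\psi\Big)^{1/2}.
\]
So $\int_{B_r}|u|^2=O(r^M)$ for every $M$, and the claim follows by summing over
dyadic annuli.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $N\ge1$, and let $V$ satisfy \eqref{pot}; for instance, let $V$ satisfy one
of the conditions \eqref{BMcond}. Suppose that $u\in M^{1,2}_{loc}(B_{r_0})$
solves $\LL u=Vu$ in $B_{r_0}\setminus\{0\}$ in the sense of distributions. If
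$u$ vanishes to infinite order at the origin, then $u\equiv0$ in $B_{r_0}$.
\end{thm}

\begin{proof}
Let $r<r_0$ be arbitrary, and choose $\chi\in C_c^\infty(B_{r_0})$ with $\chi=1$
in $B_r$. By \eqref{pot}, there is $K\ge1$ such that $\rho^2|V|\le K$ almost
everywhere on the support of $\chi$. In $\R^{N+1}\setminus\{0\}$ we have
\[
\LL(\chi u)=V\chi u+G,\qquad
G=u\,\LL\chi+2\nabla_z\chi\cdot\nabla_zu+2|z|^2\partial_t\chi\,\partial_tu .
\]
The function $G$ is square integrable and vanishes in $B_r$. By Lemma \ref{van},
$\|\rho^{-s}\chi u\|$ is finite for every $s$. Hence Theorem \ref{carl} applies
to $\chi u$ and gives
\[
\|\rho^{-s}\chi u\|\le\frac{C\log^2s}{s}
\Big(K\|\rho^{-s}\chi u\|+r^{-s}\|\rho^2G\|\Big).
\]
For all large half-integers $s$ we have $CKs^{-1}\log^2s\le\frac12$, and so
\[
\|(r/\rho)^s\chi u\|\le\|\rho^2G\|<\infty .
\]
Since $r/\rho>1$ in $B_r$, letting $s\to\infty$ shows that $u=0$ in $B_r$. As
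$r<r_0$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
The power of $\rho$ in \eqref{pot} cannot be improved, as the usual example
shows. For $\delta>0$, the function $u=\exp(-\rho^{-\delta})$ vanishes to
infinite order, and \eqref{radial} with $k=0$ gives
$|\LL u|\le C\psi\rho^{-2-2\delta}u$ in $B_1$.
\end{rem}

\begin{rem}\label{dom}
For $N\ge2$, the ball in Theorem \ref{main} may be replaced by any connected
open set $D\ni0$ such that $\rho^2V\in L^\infty_{loc}(D)$. Indeed, the theorem
gives $u=0$ near the origin. On the connected set $D\setminus\{z=0\}$, the
operator $\LL$ is elliptic with smooth coefficients and $V$ is locally bounded.
By \cite{AKS}, a solution there that vanishes on a nonempty open subset vanishes
identically.
\end{rem}

\section{Application to unique continuation on the Heisenberg group
$\mathbb H^n$}

Let $N=2n$, and identify $\mathbb H^n$ with $\R^{2n}\times\R$. Write
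$J(z',z'')=(z'',-z')$ for $z',z''\in\R^n$. We take as horizontal vector fields
$X_i=\partial_{z_i}+(Jz)_i\,\partial_t$, $1\le i\le2n$. The sub-Laplacian is
then
\begin{equation}\label{subl}
\Delta_{\mathbb H}=\sum_{i=1}^{2n}X_i^2=\LL+2\,\partial_tT,\qquad
T=Jz\cdot\nabla_z,
\end{equation}
and $T$ generates the circle action. The other customary normalizations differ
from this one by a rescaling of $t$. Such a rescaling changes $\rho$ and $\psi$
only by bounded factors, and the change in the shape of the ball is harmless by
Remark \ref{dom}. The next result therefore contains \cite[Theorem 5.2]{BM}.

\begin{thm}
Let $u$ and $X_1u,\dots,X_{2n}u$ belong to $L^2_{loc}(B_{r_0})$, and let $V$
satisfy \eqref{pot}. Suppose that $Tu=0$ in $B_{r_0}$ and
$\Delta_{\mathbb H}u=Vu$ in $B_{r_0}\setminus\{0\}$, in the sense of
distributions. If $u$ vanishes to infinite order at the origin, then $u\equiv0$
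in $B_{r_0}$.
\end{thm}

\begin{proof}
By \eqref{subl}, $\LL u=Vu$, so we only have to check that
$u\in M^{1,2}_{loc}(B_{r_0})$. Let $u_\delta$ be a mollification of $u$ in the
variable $t$ alone. This operation commutes with $T$ and with each $X_i$. Thus
$\partial_tu_\delta$ and $\nabla_zu_\delta$ are locally square integrable and
$Tu_\delta=0$, whence
\[
|\nabla_zu_\delta|^2+|z|^2|\partial_tu_\delta|^2
=\sum_{i=1}^{2n}|X_iu_\delta|^2 .
\]
The right side stays bounded in $L^1_{loc}$ as $\delta\to0$. Therefore
$u\in M^{1,2}_{loc}(B_{r_0})$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
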